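\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Sums of coprime monomials by rank--nullity]
{The Waring rank of a sum of coprime monomials by rank--nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlini, Catalisano and Geramita
which computes the Waring rank of a sum of pairwise coprime monomials. The
lower bound comes from the rank--nullity theorem, applied to one directional
derivative. It treats a single monomial and a sum of monomials at the same
time, and it uses no ideals, Hilbert functions or induction.
\end{abstract}

\maketitle

\section{Introduction}

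Fix an algebraically closed field $k$ of characteristic zero. Every form $F$
of degree $d$ over $k$ has an expression
\[F=L_1^d+\dots+L_s^d\]
with $L_1,\dots,L_s$ linear, and the smallest possible $s$ is the
{\it Waring rank} $\rk(F)$.

Alexander and Hirschowitz \cite{AH95} found the rank of a generic form, but
few explicit families have known rank. Ranestad and Schreyer \cite{RS11}
settled the monomials whose exponents are all equal. Carlini, Catalisano and
Geramita \cite[Proposition 3.1 and Theorem 3.2]{CCG12} then proved that
\begin{equation}\label{mon}
\rk(x_1^{a_1}\cdots x_n^{a_n})=\prod_{i=2}^n(a_i+1)
\qquad\text{for } 1\le a_1\le\dots\le a_n,
\end{equation}
and that pairwise coprime monomials $M_1,\dots,M_r$ of degree $d\ge2$ satisfy
\begin{equation}\label{add}
\rk(M_1+\dots+M_r)=\rk(M_1)+\dots+\rk(M_r).
\end{equation}

Further proofs of \eqref{mon} appear in \cite{BBT13} and
\cite[Example 9]{BT16}. Another, which we have not seen, was announced in the
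talk \cite{MPI}. The proof of \eqref{add} in \cite{CCG12} takes more work than
that of \eqref{mon}. It passes by the Apolarity Lemma to an ideal of points,
forms a colon ideal, and places a hyperplane section of it inside an
intersection of $r$ complete intersections. It then computes the colength of
this intersection by induction, and gains a missing $r-1$ by showing that the
colon ideal contains no linear form. The cases $r=1$ and $d=2$ are treated
separately. The extensions of \eqref{add} to other summands in
\cite{Woo14,CCCGW18} also rest on colon ideals and Hilbert functions. Teitler
\cite{Tei15} has a very short proof of additivity for summands which attain
the catalecticant bound, but already $xy^2$ does not attain it.

In Theorem \ref{main} we prove \eqref{mon} and \eqref{add} together by linear
algebra. From a decomposition with $s$ summands we build a space $V$ of
polynomials and a derivative $\partial\colon V\to V$. The cokernel of
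$\partial$ has one generator for each summand, while the divisors of the $M_i$
supply the required number of independent elements of the kernel. Since kernel
and cokernel have the same dimension, this bounds $s$ from below.

Several ingredients are not new. The choice of $\partial$ is that of
\cite{CCG12}. Lemma \ref{kernel} is a variant, on the dual side, of the
hyperplane section estimate used there, in \cite[Theorem 3.1]{DT15} and in
\cite[Theorem 7]{BT16}. Placing the derivatives of $F$ in the span of the
powers of the $L_j$ is the classical idea behind the catalecticant bound. The
upper bound is the identity of \cite[Section 2]{BBT13}, whose proof we repeat.
Our contribution is the choice of $V$ and the count made in it, which replace
all the steps listed above; see Remark \ref{compare}. No result from these
papers is assumed.

Section \ref{apps} records what the same count says about the linear forms in
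a decomposition, and about summands which are not monomials.

\section{Basic facts}

We work in a polynomial ring $S$ over $k$, which may have more variables than
the forms under discussion. Angle brackets denote linear span. For a monomial
$N=y_1^{b_1}\cdots y_m^{b_m}$ we write
\[\delta(N)=(b_1+1)\cdots(b_m+1)\]
for the number of monomials dividing $N$; in particular $\delta(1)=1$.

A {\it directional derivative} $\partial$ is a linear combination of the
first partial derivatives, with coefficients in $k$. If $L$ is a linear form,
then $\partial L$ is a scalar and
\begin{equation}\label{power}
\partial (L^{e+1})=(e+1)(\partial L)\,L^{e}\qquad(e\ge0).
\end{equation}

\begin{lem}\label{kernel}
Let $d\ge1$ and $1\le t\le s$. Let $L_1,\dots,L_s$ be linear forms and
$\partial$ a directional derivative with $\partial L_j\ne0$ for $j\le t$. Then
the space
\[V=\langle\, L_j^e : 1\le j\le t,\ 0\le e\le d\,\rangle
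   +\langle L_{t+1},\dots,L_s\rangle\]
is closed under all partial derivatives, and $\dim\ker(\partial|_V)\le s$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{power}, since $1\in V$. By
\eqref{power} again, $L_j^e\in\partial V$ whenever $j\le t$ and $e<d$. So
$V/\partial V$ is spanned by the classes of the $s$ elements
$L_1^d,\dots,L_t^d,L_{t+1},\dots,L_s$. By rank--nullity,
$\dim\ker(\partial|_V)=\dim V/\partial V\le s$.
\end{proof}

\section{Main result}

We begin with the upper bound for one monomial.

\begin{prop}[{\cite[Section 2]{BBT13}}]\label{upper}
Let $M=x^aN$ have degree $d$, where $N=y_1^{b_1}\cdots y_m^{b_m}$, $m\ge0$,
$a\ge1$, and $b_l\ge a$ for all $l$. Then
\begin{equation}\label{roots}
\sum_{\epsilon_1,\dots,\epsilon_m}\epsilon_1\cdots\epsilon_m\,
(x+\epsilon_1y_1+\dots+\epsilon_my_m)^d
=\frac{d!\,\delta(N)}{a!\,b_1!\cdots b_m!}\,M,
\end{equation}
where $\epsilon_l$ runs over the $(b_l+1)$-th roots of unity. In particular
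$\rk(M)\le\delta(N)$.
\end{prop}

\begin{proof}
On the left, the degree $d$ monomial $x^{e_0}y_1^{e_1}\cdots y_m^{e_m}$ has
coefficient
\[\frac{d!}{e_0!\cdots e_m!}\prod_{l=1}^m\sum_{\epsilon_l}\epsilon_l^{e_l+1}.\]
The $l$-th sum is $b_l+1$ if $b_l+1$ divides $e_l+1$, and is zero otherwise.
So a monomial which occurs has $e_l=b_l+q_l(b_l+1)$ with integers $q_l\ge0$,
and comparing degrees gives $a=e_0+\sum_l q_l(b_l+1)$. As $b_l+1>a$, every
$q_l$ is zero. This proves \eqref{roots}. Its left side has $\delta(N)$ terms,
and scalars can be absorbed into the $d$-th powers.
\end{proof}

The next statement contains both \eqref{mon} and \eqref{add}.

\begin{thm}[Carlini--Catalisano--Geramita]\label{main}
Let $F=M_1+\dots+M_r$ be a sum of pairwise coprime monomials of degree $d$.
Write $M_i=x_i^{a_i}N_i$, where $x_i$ is a variable with the least positive
exponent in $M_i$ and $x_i\nmid N_i$. Then $\rk(F)=1$ for $d=1$, while for
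$d\ge2$
\[\rk(F)=\sum_{i=1}^r\delta(N_i)=\sum_{i=1}^r\rk(M_i).\]
\end{thm}

\begin{proof}
A nonzero linear form has rank one, so let $d\ge2$ and put
$R=\sum_i\delta(N_i)$. It suffices to show $\rk(F)=R$, because the case $r=1$
of this equality reads $\rk(M_i)=\delta(N_i)$. Proposition \ref{upper} gives
$\rk(F)\le R$.

Conversely, let $F=L_1^d+\dots+L_s^d$. Number the linear forms so that
$L_1,\dots,L_t$ are those which involve at least one of $x_1,\dots,x_r$; note
that $t\ge1$. Since $k^r$ is not a finite union of hyperplanes, there is a
directional derivative
\[\partial=\alpha_1\frac{\partial}{\partial x_1}+\dots
          +\alpha_r\frac{\partial}{\partial x_r}\]
with $\partial L_j\neq0$ for all $j\le t$. Let $V$ be the space of Lemma
\ref{kernel}.

\smallskip
(a) {\it $V$ contains every monomial dividing $N_i$.} Indeed,
\[a_ix_i^{a_i-1}N_i=\frac{\partial F}{\partial x_i}
\in\langle L_1^{d-1},\dots,L_t^{d-1}\rangle\subseteq V,\]
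and further differentiation yields a nonzero multiple of each divisor of
$N_i$.

\smallskip
(b) {\it $V$ contains $x_i$.} Differentiate $F$ with respect to the $d-1$
variables, counted with multiplicity, whose product is $M_i/x_i$. As
$d-1\ge1$, this kills the other monomials of $F$ and leaves a nonzero multiple
of $x_i$. Hence $x_i\in\langle L_1,\dots,L_s\rangle\subseteq V$.

\smallskip
Thus $V$ contains the constant $1$, the variables $x_1,\dots,x_r$, and the
$R-r$ nonconstant monomials which divide some $N_i$. These $R+1$ monomials are
distinct, and $\partial$ sends each of them to a constant. On their span,
therefore, $\partial$ has rank at most one, and Lemma \ref{kernel} gives
\[R\le\dim\ker(\partial|_V)\le s.\qedhere\]
\end{proof}

For example, if $F=x_1y^2+x_2zw$, then the kernel contains the seven
independent elements $1,\ \alpha_2x_1-\alpha_1x_2,\ y,\ y^2,\ z,\ w,\ zw$, and
$\rk(F)=7=3+4$.

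\begin{rem}\label{compare}
The span of all powers of $L_1,\dots,L_t$ is the inverse system of the colon
ideal $I'$ of \cite{CCG12}, and the kernel of $\partial$ on this span is dual
to the quotient by $I'+(\partial)$. Two things shorten the argument. First, on
this side it is enough to list distinct monomials, so no intersection of
ideals has to be described or measured. Second, passing to $I'$ discards
$L_{t+1},\dots,L_s$, whereas $V$ retains their first powers, each at the cost
of at most one generator of the cokernel. This makes (b) immediate, and so
provides the $r-1$ dimensions for which \cite{CCG12} has to study the linear
forms in $I'$.
\end{rem}

\section{Applications}\label{apps}

The proof of Theorem \ref{main} is complete. We note two by-products of it.

\subsection{The linear forms in a decomposition}

Applying \eqref{roots} to each $M_i$ gives one shortest decomposition of $F$.
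The following restriction on all decompositions recovers
\cite[Remark 3.3]{CCG12}.

\begin{prop}
Let $F$ be as in Theorem \ref{main}, with $d\ge2$. In any expression
$F=L_1^d+\dots+L_s^d$, at least $\rk(F)$ of the $L_j$ involve one or more of
$x_1,\dots,x_r$. In particular, all of them do if $s=\rk(F)$.
\end{prop}

\begin{proof}
We keep the notation of the proof of the theorem. Setting the variables absent
from $F$ equal to zero does not change $t$, so we may assume that there are
none. Step (a) takes place inside
$V'=\langle L_j^e: j\le t,\ 0\le e\le d\rangle$. Hence $V'$ contains all
variables other than $x_1,\dots,x_r$, and so it contains $L_{t+1},\dots,L_s$.
Thus $V=V'$, and Lemma \ref{kernel}, applied to $L_1,\dots,L_t$ alone, gives
$R\le\dim\ker(\partial|_V)\le t$.
\end{proof}

\subsection{Summands which are not monomials}

Let $\Diff(G)$ be the span of a form $G$ and its partial derivatives of all
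orders, so that $\dim\Diff(N)=\delta(N)$ for a monomial $N$. For $r=1$ the
following bound is contained in \cite[Example 9]{BT16}.

\begin{prop}
Let $F=\sum_{i=1}^r x_i^{a_i}G_i$ be a form of degree $d\ge2$, where
$a_i\ge1$ and the $G_i$ are nonzero forms in pairwise disjoint sets of
variables, none of which contains any of $x_1,\dots,x_r$. Then
\[\rk(F)\ge\sum_{i=1}^r\dim\Diff(G_i).\]
\end{prop}

\begin{proof}
Given a decomposition with $s$ summands, choose $\partial$ and $V$ as before.
Step (a) gives $\Diff(G_i)\subseteq V$. Step (b), with $M_i$ replaced by any
monomial occurring in $x_i^{a_i}G_i$, gives $x_i\in V$. The positive degree
parts of the spaces $\Diff(G_i)$ involve disjoint sets of variables, so
\[\langle x_1,\dots,x_r\rangle+\Diff(G_1)+\dots+\Diff(G_r)\]
has dimension $1+\sum_i\dim\Diff(G_i)$. Since $\partial$ maps this subspace of
$V$ into $k$, Lemma \ref{kernel} gives $\sum_i\dim\Diff(G_i)\le s$.
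\end{proof}

\end{document}
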